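# The optimal ground state bound for Schrödinger operators with Lane–Emden potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $w$ be the Lane–Emden $q$-density of an open set $\Omega\subset\mathbb R^N$, where $1\le q<2$. Brasco, Franzina and Ruffini proved that $-\Delta+V\ge c\,\lambda_1(\Omega)$ whenever $0\ge V\ge-\frac14|\nabla w/w|^2$, with $c>0$ depending only on $N$ and $q$. We study the best constant $c(N,q)$. We prove that $c(N,1)=\frac12$ for $2\le N\le7$, and that $c(N,q)\sim\pi^2(2-q)^2/\log^2N$ as $N\to\infty$. We also determine $c(N,q)$ for all $N$ and $q$ up to an absolute factor. Earlier results give a lower bound of order $1/N$.

## 1. Introduction

Throughout, $1\le q<2$ and
$$p:=2-q\in(0,1].$$
Let $\Omega\subset\mathbb R^N$ be a nonempty open set. We assume that $\lambda_1(\Omega)$, the bottom of the spectrum of its Dirichlet Laplacian, is positive.

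If $\Omega$ is bounded, its *Lane–Emden density* $w=w_{q,\Omega}$ is the unique nonnegative minimizer of $\frac12\int|\nabla v|^2-\frac1q\int|v|^q$ on $H_0^1(\Omega)$. In general, $w$ is the increasing limit of the densities of $\Omega\cap B_R$. By [2, Propositions 4.3 and 5.1] and interior regularity, $w$ is bounded, positive and smooth in $\Omega$, and
$$-\Delta w=w^{q-1}=w^{1-p}.$$
For $q=1$ it is the torsion function. Put
$$Q(\varphi)=\int_\Omega|\nabla\varphi|^2-\frac14\int_\Omega\Big|\frac{\nabla w}{w}\Big|^2\varphi^2,$$
$$\Lambda_q(\Omega)=\inf_{0\ne\varphi\in C_0^\infty(\Omega)}\frac{Q(\varphi)}{\int\varphi^2},\qquad c(N,q)=\inf_{\Omega\subset\mathbb R^N}\frac{\Lambda_q(\Omega)}{\lambda_1(\Omega)}.$$
Then $c(N,q)$ is the largest constant for which
$$0\ge V\ge-\frac14\Big|\frac{\nabla w}{w}\Big|^2\quad\Longrightarrow\quad\inf\sigma(-\Delta+V)\ge c(N,q)\,\lambda_1(\Omega)\tag{1.1}$$
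holds on every such $\Omega$. Here $-\Delta+V$ denotes the Friedrichs extension from $C_0^\infty(\Omega)$.

### Previous results

The main theorem of Brasco, Franzina and Ruffini [2, Theorems 1.2 and 6.2] states that $c(N,q)>0$. They prove
$$\Lambda_q(\Omega)\ge\tfrac12\|w\|_\infty^{-p},\tag{1.2}$$
and bound $\|w\|_\infty$ by Moser iteration. The resulting constant decays faster than exponentially in $N$.

Inequality (1.2) comes from the Hardy inequality $Q(\varphi)\ge\frac12\int w^{-p}\varphi^2$. For $q=1$ this is in Brasco–Ruffini [3]. Cowan [4] proved a version for general superharmonic weights on smooth bounded domains, and showed that the coefficient $\frac14$ in $Q$ cannot be increased.

The best bound for $c(N,q)$ that I can extract from the literature combines (1.2) with Vogt's estimate [6, Theorem 1.5]:
$$\lambda_1(\Omega)\|w_{1,\Omega}\|_\infty\le C_N:=\frac N8+\frac14\sqrt{5\big(1+\tfrac14\log2\big)N}+1 .$$
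The maximum principle gives $\|w_{q,\Omega}\|_\infty^p\le\|w_{1,\Omega}\|_\infty$, so
$$c(N,q)\ge\frac1{2C_N}.\tag{1.3}$$
The right side is about $0.237$ for $N=2$, about $0.206$ for $N=3$, and asymptotic to $4/N$. The term $N/8$ in $C_N$ is sharp for balls [6, Lemma 1.4]. Hence, for $q=1$, no estimate of $\|w\|_\infty$ can improve the rate $4/N$ through (1.2).

### New results

**Theorem A (sharp constant in low dimensions).**

1. $c(N,1)=\frac12$ for $2\le N\le7$.
2. For all $N\ge2$ and all $q$, $c(N,q)\le\frac12$. For fixed $N\ge2$, $c(N,q)\to\frac12$ as $q\to2$.
3. For $N\le3$ and all $q$, $c(N,q)\ge0.455$.

**Theorem B (sharp constant in high dimensions).** For all $N$ and $q$,
$$c(N,q)\ge\frac{\pi^2}{\big(8+p^{-1}\log(2+pN/3)\big)^2}.\tag{1.4}$$
For fixed $q$, as $N\to\infty$,
$$c(N,q)=\frac{\pi^2(2-q)^2}{\log^2N}\Big(1+O\big((\log N)^{-1/3}\big)\Big).$$

**Theorem C (sharp order in both parameters).** Let $\ell=p^{-1}\log\big(1+p\sqrt{1+pN}\big)$. There is an absolute constant $C$ such that, for all $N\ge1$ and $1\le q<2$,
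$$\frac1{17\,\ell^2}\le c(N,q)\le\frac C{\ell^2}.$$

In particular, (1.1) holds with a uniform constant on a family of pairs $(N,q)$ if and only if $(2-q)N$ is bounded on that family. The exact value of $c(N,q)$ outside the range of Theorem A(1) is not determined here.

The lower bounds rest on the following replacement for (1.2).

**Theorem D.** Let $K\ge2$ be any number with $\lambda_1(\Omega)^{1/p}\|w\|_\infty\le K$, and write $R=\Lambda_q(\Omega)/\lambda_1(\Omega)$.

(a) We have
$$R\ge\Phi_p(K):=\frac12-\max_{1/K\le\theta\le1/2}\Big(\frac12-\theta\Big)\big(1-(K\theta)^{-p}\big).$$
Moreover, $\Phi_p(K)>\frac12K^{-p}$ and $\Phi_p(K)\ge\frac12-\frac p8\log^2(K/2)$.

(b) If $q=1$ and $K\le3.4$, then $R\ge\frac12$.

(c) For every $T\ge0$,
$$R^{-1/2}\le\frac{T+2}\pi+\sqrt{1+2K^pe^{-pT}}.$$

Part (a) with $K=\max\{2,C_N^{1/p}\}$ improves (1.3) strictly for every pair $(N,q)$.

We start from the classical ground state representation. We also use the method of generating Hardy inequalities from ordinary differential inequalities, as in Ghoussoub–Moradifam [5] and Cowan [4]. The new step is to apply the Poincaré inequality of $\Omega$ to $\chi(w)\varphi$ for a suitable function $\chi$. The gradient term discarded in (1.2) pays for this. The matching upper bounds in Theorems B and C come from an explicit domain built in Section 5.

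## 2. Proof of Theorem D

Both $R$ and $\lambda_1^{1/p}\|w\|_\infty$ are invariant under dilations. We may therefore assume that $\lambda_1(\Omega)=1$ and $0<w\le K$.

Let $\varphi$ be Lipschitz with compact support in $\Omega$. Such functions give the same infimum $\Lambda_q(\Omega)$ as smooth ones. Set
$$X=\frac{\nabla w}w,\qquad D\varphi=\nabla\varphi-\frac12\varphi X=\sqrt w\,\nabla\frac{\varphi}{\sqrt w}.$$
Since $\operatorname{div}X=-w^{-p}-|X|^2$, integration by parts gives the ground state representation
$$Q(\varphi)=\int|D\varphi|^2+\frac12\int w^{-p}\varphi^2.\tag{2.1}$$

Let $b$ be continuous and piecewise $C^1$ on $(0,K]$. Then
$$\operatorname{div}\big(b(w)\varphi^2X\big)=wb'(w)|X|^2\varphi^2+2b(w)\varphi X\cdot D\varphi-b(w)w^{-p}\varphi^2 .$$
The left side has integral zero. Adding it to (2.1) gives
$$Q(\varphi)=\int\Big(|D\varphi|^2+2b\,\varphi X\cdot D\varphi+wb'|X|^2\varphi^2+\big(\tfrac12-b\big)w^{-p}\varphi^2\Big),\tag{2.2}$$
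where $b$ and $b'$ are evaluated at $w$. For another such function $\chi$, we have
$$\nabla\big(\chi(w)\varphi\big)=\chi(w)D\varphi+\sigma(w)\varphi X,\qquad\sigma(r):=r\chi'(r)+\tfrac12\chi(r).\tag{2.3}$$

**Lemma 2.1.** Suppose that the matrix
$$\mathcal M(r)=\begin{pmatrix}1-\chi^2&b-\chi\sigma\\ b-\chi\sigma&rb'-\sigma^2\end{pmatrix}$$
is positive semidefinite on $(0,K]$. Then
$$R\ge\inf_{0<r\le K}\Big(\chi(r)^2+\big(\tfrac12-b(r)\big)r^{-p}\Big).$$

*Proof.* By (2.2) and (2.3),
$$Q(\varphi)-\int|\nabla(\chi(w)\varphi)|^2\ge\int\big(\tfrac12-b(w)\big)w^{-p}\varphi^2 .$$
Since $\lambda_1(\Omega)=1$, we also have $\int|\nabla(\chi(w)\varphi)|^2\ge\int\chi(w)^2\varphi^2$. ∎

### Part (a)

Take $\chi^2=b=r/K$. Then $\sigma=\chi$ and $\mathcal M=\operatorname{diag}(1-r/K,0)$. With $\theta=r/K$,
$$\chi^2+\big(\tfrac12-b\big)r^{-p}=\tfrac12-\big(\tfrac12-\theta\big)\big(1-(K\theta)^{-p}\big).\tag{2.4}$$
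The product on the right is nonpositive unless $1/K<\theta<1/2$. Hence $R\ge\Phi_p(K)$.

On $[1/K,1/2]$ the product is less than $\frac12(1-K^{-p})$. It is also at most
$$\frac12\log\frac1{2\theta}\cdot p\log(K\theta)\le\frac p8\log^2\frac K2 .$$
This gives the two estimates for $\Phi_p$.

### Part (b)

Here $p=1$, and we may take $K=3.4$. For $0<r\le1$, let $\chi^2=b=r/2$. As in part (a), $\mathcal M\ge0$ and $\chi^2+(\frac12-b)/r\ge\frac12$ on this interval.

For $1\le r\le3.4$, let
$$\chi^2=\frac{1+u}2,\qquad b=\frac{1+ru}2,$$
where $u$ is a $C^1$ function with $u(1)=0$ and $0\le u<1$. The two definitions agree at $r=1$, and now $\chi^2+(\frac12-b)/r=\frac12$.

Since $1-\chi^2>0$, it remains to arrange that $\det\mathcal M\ge0$. Writing $m=u'$, we have
$$\chi\sigma=\frac{rm+1+u}4,\qquad\sigma^2=\frac{(rm+1+u)^2}{8(1+u)},\qquad rb'=\frac{r(u+rm)}2 .$$
Substituting into $\det\mathcal M=(1-\chi^2)rb'-\sigma^2+2b\chi\sigma-b^2$ gives
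$$\det\mathcal M=\frac{r^2F(r,u,m)}{8(1+u)},\qquad F(r,u,m):=(1-u^2)(1+2u-r^{-2})-(1+u-m)^2 .$$
So we need the curve $(r,u(r),u'(r))$ to stay in the set
$$\mathcal S=\{(r,u,m):\ r\ge1,\ 0\le u<1,\ F(r,u,m)\ge0\}.$$
This set is convex. Indeed, $F\ge0$ says that the convex function $|1+u-m|$ is at most the geometric mean of two nonnegative concave functions, and such a mean is concave.

Let $m(r)$ be the piecewise linear function with the values $m(r_i)=m_i$ listed below, and let $u(r)=\int_1^rm$. Put $u_i=u(r_i)$ and
$$u_i^*=u_{i-1}+\tfrac12m_{i-1}(r_i-r_{i-1}),$$
$$P_i=(r_i,u_i,m_i),\qquad P_i^*=\Big(\frac{r_{i-1}+r_i}2,\ u_i^*,\ \frac{m_{i-1}+m_i}2\Big).$$
All decimals in the table are exact, and the last two columns require only rational arithmetic.

| $i$ | $r_i$ | $m_i$ | $u_i$ | $u_i^*$ | $\lfloor10^3F(P_i)\rfloor$ | $\lfloor10^3F(P_i^*)\rfloor$ |
|---|---|---|---|---|---|---|
| 0 | 1 | 1 | 0 | | 0 | |
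| 1 | 1.04 | 0.66 | 0.0332 | 0.02 | 2 | 42 |
| 2 | 1.2 | 0.39 | 0.1172 | 0.086 | 3 | 57 |
| 3 | 1.5 | 0.25 | 0.2132 | 0.1757 | 9 | 45 |
| 4 | 1.9 | 0.21 | 0.3052 | 0.2632 | 9 | 31 |
| 5 | 2.3 | 0.235 | 0.3942 | 0.3472 | 7 | 25 |
| 6 | 2.7 | 0.33 | 0.5072 | 0.4412 | 8 | 44 |
| 7 | 3 | 0.5 | 0.6317 | 0.5567 | 12 | 69 |
| 8 | 3.2 | 0.75 | 0.7567 | 0.6817 | 19 | 92 |
| 9 | 3.3 | 1 | 0.8442 | 0.7942 | 33 | 75 |
| 10 | 3.4 | 1.6 | 0.9742 | 0.8942 | 5 | 187 |

Thus all the points $P_i$ and $P_i^*$ lie in $\mathcal S$. The function $u$ is quadratic on $[r_{i-1},r_i]$. For $r=(1-t)r_{i-1}+tr_i$ with $0\le t\le1$, we therefore have
$$(r,u(r),u'(r))=(1-t)^2P_{i-1}+2t(1-t)P_i^*+t^2P_i\in\mathcal S .$$
Lemma 2.1 now gives $R\ge\frac12$.

### Part (c)

Put
$$\tau=Ke^{-T},\qquad k=\frac{\pi}{2(T+2)},\qquad b(r)=k\tan\big(k\log_+(r/\tau)\big).$$
On $(0,K]$ we have
$$0\le b\le k\tan(kT)=k\cot(2k)\le\tfrac12,\qquad rb'-b^2=k^2\mathbf 1_{\{r>\tau\}}.$$
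Completing the square in (2.2) gives
$$k^2\int_{\{w>\tau\}}|X|^2\varphi^2\le Q(\varphi).\tag{2.5}$$

Let $\chi(r)=(1-\sqrt{\tau/r})_+$, so that $\sigma=\frac12\mathbf 1_{\{r>\tau\}}$. The Poincaré inequality, (2.3) and (2.5) yield
$$\|\chi(w)\varphi\|_2\le\|\nabla(\chi(w)\varphi)\|_2\le\|D\varphi\|_2+\frac1{2k}Q(\varphi)^{1/2}.$$
Also $(1-\chi(w))^2=\min\{1,\tau/w\}\le(\tau/w)^p$. Hence
$$\|\varphi\|_2\le\frac{Q(\varphi)^{1/2}}{2k}+\|D\varphi\|_2+\tau^{p/2}\|w^{-p/2}\varphi\|_2\le\Big(\frac1{2k}+\sqrt{1+2\tau^p}\Big)Q(\varphi)^{1/2}.$$
The last step uses the Cauchy–Schwarz inequality and (2.1). This proves Theorem D. ∎

## 3. Lower bounds for $c(N,q)$

Let $e^{t\Delta}$ be the Dirichlet heat semigroup of $\Omega$. Vogt [6, Theorem 2.1] proved that, for $0<\varepsilon<1$ and $t\ge0$,
$$\|e^{t\Delta}\|_{\infty\to\infty}\le A_\varepsilon e^{-(1-\varepsilon)\lambda_1(\Omega)t},\qquad A_\varepsilon:=2^{1/4}\Big(\frac{1+\varepsilon^{-1/2}}2\Big)^{N/2}.\tag{3.1}$$
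The next lemma extends his derivation of the torsion bound to all $q$.

**Lemma 3.1.** For $0<\varepsilon<1$,
$$\lambda_1(\Omega)\|w\|_\infty^p\le\frac{1+p\log A_\varepsilon}{1-\varepsilon}.$$

*Proof.* By exhaustion and the monotonicity of $\lambda_1$, we may assume that $\Omega$ is bounded. The identity
$$e^{t\Delta}w=w-\int_0^te^{s\Delta}(w^{1-p})\,ds$$
holds in $L^2$. It also holds pointwise, because all its terms are continuous in $\Omega$.

Fix $x\in\Omega$ and put $g(t)=e^{t\Delta}w(x)$. Then $g>0$, and $g(t)\to0$ as $t\to\infty$. Hölder's inequality for the heat kernel gives
$$-g'(t)=e^{t\Delta}(w^{1-p})(x)\le g(t)^{1-p}\big(e^{t\Delta}1(x)\big)^p .$$
Multiply by $pg^{p-1}$, integrate, and use (3.1):
$$w(x)^p\le p\int_0^\infty\min\big\{1,A_\varepsilon^pe^{-p(1-\varepsilon)\lambda_1t}\big\}\,dt=\frac{1+p\log A_\varepsilon}{(1-\varepsilon)\lambda_1}.\qquad∎$$

**Lower bounds in Theorem A.** For $q=1$ and $N\le7$, take $\varepsilon=16/49$. Then
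$$\lambda_1\|w\|_\infty\le\frac{49}{33}\Big(1+\frac14\log2+\frac72\log\frac{11}8\Big)<\frac{49}{33}\cdot2.288<3.4 .$$
Theorem D(b) gives $c(N,1)\ge\frac12$.

For fixed $N$, (1.2) and Lemma 3.1 give $\liminf_{q\to2}c(N,q)\ge(1-\varepsilon)/2$ for every $\varepsilon$. So this lower limit is at least $\frac12$.

For $N\le3$, take $\varepsilon=p/4$ and put $v=p^{-1/2}\ge1$. We use the inequalities $\log(1+y)\le y$, $\log y\le y/e$ and $-p^{-1}\log(1-p/4)\le\log\frac43$. They give
$$\log\frac{\lambda_1^{1/p}\|w\|_\infty}2\le\frac14\log2+\log\frac23+\frac32\log\Big(\frac12+v\Big)\le0.044+0.552\,v\le0.6\,v .$$
Theorem D(a) with $K=2e^{0.6v}$ gives $c(N,q)\ge\frac12-\frac{0.36}8=0.455$.

**Lower bound in Theorem B.** Lemma 3.1 with $\varepsilon=\frac14$ shows that we may always take
$$K^p=2+pN/3 .$$
Apply Theorem D(c) with $T=\log K$. Since $2+\pi\sqrt3<8$, this gives (1.4).

**Lower bound in Theorem C.** Put $B=1+pN$, so that $K^p\le2B$. The inequality $\log(1+y)\ge y/(1+y)$ gives
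$$\sqrt B\,e^{-p\ell}=\frac{\sqrt B}{1+p\sqrt B}\le\ell .$$
Also $\ell\ge p^{-1}\log(1+p)\ge\log2$. Theorem D(c) with $T=2\ell$ therefore gives
$$c(N,q)^{-1/2}\le\frac{2\ell+2}\pi+\sqrt{1+4\ell^2}\le4.1\,\ell<\sqrt{17}\,\ell .$$

## 4. The upper bound $1/2$

**Lemma 4.1.** Let $\Omega$ be a bounded Lipschitz domain. Let $f\not\equiv0$ be locally Lipschitz in $\Omega$, with $f$ and $\nabla f$ bounded. Then
$$\Lambda_q(\Omega)\le\frac{\int w|\nabla f|^2+\frac12\int w^{1-p}f^2}{\int wf^2}.$$
No boundary condition is imposed on $f$.

*Proof.* The function $w$ is continuous on $\overline\Omega$ and vanishes on $\partial\Omega$. So the functions
$$\xi_j=\min\{1,(2+j^{-1}\log w)_+\}$$
have compact support in $\Omega$ and tend to $1$ pointwise. By the equation for $w$,
$$\int w|\nabla\xi_j|^2=\frac1j\int\nabla w\cdot\nabla\xi_j=\frac1j\int w^{1-p}\xi_j\longrightarrow0 .$$
Apply (2.1) to $\varphi=\sqrt w\,f\xi_j$ and let $j\to\infty$. ∎

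**End of the proof of Theorem A.** Let $N\ge2$, and write $\langle\cdot\rangle$ for the average over $\Omega$. Pólya's inequality states that
$$G(\Omega):=\lambda_1(\Omega)\langle w_{1,\Omega}\rangle\le1 .$$
Van den Berg, Ferone, Nitsch and Trombetti [1, Theorem 1.2 and §3.3] constructed a sequence of sets along which $G\to1$. These sets are cubes with finitely many disjoint closed interior balls removed, so they are bounded Lipschitz domains. Rescale them so that $\lambda_1=1$.

Test the minimality of $w=w_{q,\Omega}$ against $w_{1,\Omega}$. Using $\langle|\nabla w|^2\rangle=\langle w^q\rangle$ and Jensen's inequality, we get
$$\Big(\frac12-\frac1q\Big)\langle w^q\rangle\le\frac G2-\frac{G^q}q .$$
Hence $\liminf\langle w^q\rangle\ge1$ along the sequence.

The Poincaré inequality gives $\langle w^2\rangle\le\langle w^q\rangle$. By Hölder's inequality,
$$\langle w^q\rangle\le\langle w\rangle^p\langle w^2\rangle^{1-p}\le\langle w\rangle^p\langle w^q\rangle^{1-p},$$
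so $\langle w\rangle\ge\langle w^q\rangle$. Lemma 4.1 with $f=1$ now gives
$$\Lambda_q(\Omega)\le\frac{\langle w^{1-p}\rangle}{2\langle w\rangle}\le\frac1{2\langle w\rangle^p}\le\frac12+o(1).$$
Thus $c(N,q)\le\frac12$. Together with Section 3, this proves Theorem A. ∎

## 5. Nearly optimal domains in high dimensions

**Proposition 5.1.** There are absolute constants $C_1,C_2,L_0>0$ with the following property. Let $n=N-3$, $L\ge L_0$ and $0<S\le n$. Suppose that
$$\delta:=\frac3{pS}\exp\big(p(L+C_1L^{2/3})\big)\le L^{-2}.\tag{5.1}$$
Then
$$c(N,q)\le(1+C_2L^{-1/3})\,e^{4S/n}\Big(\frac{\pi^2}{L^2}+4\delta\Big).$$

The domain has a large reservoir, where $w$ is large, and a chamber with one small opening. In the chamber, the transversal integral of $w$ decays like the fundamental solution of the Laplacian. The test function will be supported there.

*Proof.* All constants in this proof are absolute, and $L_0$ is taken sufficiently large. Condition (5.1) implies $n\ge S\ge pS\ge3L^2$. Put
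$$h=L^{2/3},\qquad\kappa=\frac\pi{2h}.$$
Let $\gamma>0$ solve $\gamma^2+\gamma=2\kappa^2$. Then $\gamma L\le5L^{-1/3}$, and the functions $e^{\gamma s}$ and $e^{-(1+\gamma)s}$ solve $g''+g'=2\kappa^2g$.

**Step 1: the domain.** Write points of $\mathbb R^N$ as $(y,z)\in\mathbb R^{n+2}\times\mathbb R$. Define $s$ by $|y|=ne^{s/n}$, and let $\rho=e^{2s/n}$. For functions of $(s,z)$,
$$\Delta=\rho^{-1}(\partial_s^2+\partial_s)+\partial_z^2,\qquad|\nabla f|^2=\rho^{-1}f_s^2+f_z^2,\qquad dx=\mathrm{const}\cdot\rho\,e^s\,ds\,dz .$$
We have $\frac12\le\rho\le2$ for $-10\le s\le L+4$, and $\rho\ge1$ for $s\ge0$.

In the $(s,z)$-plane, define the chamber $E$, its wall $\Sigma$, and the set $U$ by
$$E=(0,L)\times(-h,h),$$
$$\Sigma=\big([-1,L+1]\times[-h-1,h+1]\big)\setminus\big(E\cup([-1,0]\times(-4,4))\big),$$
$$U=\big((-10,L+S+3)\times(-2n,2n)\big)\setminus\Sigma .$$
Let $\Omega=\{(y,z):(s,z)\in U\}$. This is a bounded Lipschitz domain. By uniqueness, its density $w$ depends only on $(s,z)$.

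In $\Omega$ we have $|y|\le ne^{2S/n}$. Hardy's inequality in $\mathbb R^{n+2}$ has constant $n^2/4$, so
$$\lambda_1(\Omega)\ge\tfrac14e^{-4S/n}.\tag{5.2}$$

**Step 2: $w$ is large in the reservoir.** Let $t=s-L-2$ and $Z=\{0<t<S,\ |z|<n\}$. The closure of $Z$ lies in $U$. Put
$$\alpha=1-e^{-t/2},\qquad\beta=(1-t/S)^{1/p},\qquad v=\alpha\beta\cos\frac{\pi z}{2n}.$$
Since $\beta'\le0\le\beta''$,
$$-(\alpha\beta)''-(\alpha\beta)'\le\alpha|\beta'|+e^{-t/2}\big(|\beta'|-\beta/4\big)\le2\alpha|\beta'|=\frac{2\alpha\beta^{1-p}}{pS}.$$
For the second inequality, note that $|\beta'|/\beta=1/(p(S-t))\le\frac14$ when $t\le2$, while $e^{-t/2}\le\alpha$ when $t\ge2$. It follows that
$$-\Delta v\le\Big(\frac2{pS}+\frac{\pi^2}{4n^2}\Big)v^{1-p}\le\frac3{pS}\,v^{1-p}\quad\text{in }Z .$$

Set $a=(pS/3)^{1/p}$. Then $W=av$ satisfies $-\Delta W\le W^{1-p}$ in $Z$ and vanishes on $\partial Z$. Since $w>0$ on $\overline Z$, the maximum $\theta>0$ of $W/w$ is attained inside $Z$. At that point $\Delta(\theta w-W)\ge0$, so $\theta w^{1-p}\le(\theta w)^{1-p}$. Hence $\theta\le1$, that is, $w\ge av$ in $Z$.

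At $t=2$ we have $\alpha=1-e^{-1}$ and $\beta\ge1-2/(pS)$. Since $4h\le n/2$, we obtain
$$w\ge a/4\quad\text{on }\{L+4\}\times[2h,4h].\tag{5.3}$$

**Step 3: $w$ is large at the opening.** The rectangle $[-9,L+4]\times[2h,4h]$ lies in $U$. On it, consider the nonnegative function
$$H=\frac a4\,e^{\gamma(s-L-4)}\big(1-e^{-(1+2\gamma)(s+9)}\big)\cos\big(\kappa(z-3h)\big).$$
It satisfies $\Delta H=(2\rho^{-1}-1)\kappa^2H\ge0$. It vanishes on three sides of the rectangle, and $H\le w$ on the fourth by (5.3). Since $w$ is superharmonic, $w\ge H$. In particular, $w\ge a/8$ on the unit disc centred at $(-5,3h)$.

We propagate this bound along a chain of discs. Let $\mathbb D_r(P)$ denote a disc in the $(s,z)$-plane. If $\overline{\mathbb D_3(P)}\subset U\cap\{s\le L+4\}$, then
$$\inf_{\mathbb D_2(P)}w\ge c_0\inf_{\mathbb D_1(P)}w\tag{5.4}$$
with an absolute constant $c_0\in(0,1)$. Indeed, let $d$ be the distance to $P$. Since $\frac12\le\rho\le2$, we have
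$$\Delta e^{-9d^2}\ge162(d^2-1)e^{-9d^2}\ge0\qquad\text{for }1\le d\le3 .$$
Comparing $w$ with a multiple of $e^{-9d^2}-e^{-81}$ on this annulus gives (5.4).

The polygonal path from $(-5,3h)$ through $(-5,0)$ to $(0,0)$ stays at distance at least $4$ from $\partial U$. Apply (5.4) at most $3h+7$ times, at points of this path spaced at most $1$ apart. This gives $w\ge ae^{-Ch}$ on $\mathbb D_1((0,0))$.

Define
$$I(s)=\int_{-h}^hw(s,z)\,dz,\qquad0\le s\le L .$$
Then $I(0)\ge2ae^{-Ch}$. With $C_1=C+1$, this yields
$$\Big(\frac{2he^L}{I(0)}\Big)^p\le\delta.\tag{5.5}$$

**Step 4: the profile in the chamber.** Let
$$Y(s)=\frac{e^sI(s)}{I(0)},\qquad Y_*=\max_{[0,L]}Y .$$
Then $Y(0)=1$, $Y(L)=0$ and $Y_*\ge1$. By Jensen's inequality and (5.5),
$$\frac{e^s}{I(0)}\int_{-h}^hw^{1-p}\,dz\le\Big(\frac{2he^s}{I(0)}\Big)^pY^{1-p}\le\delta Y_*.\tag{5.6}$$

By boundary Schauder estimates, $w$ is $C^2$ up to the sides $\{0<s<L,\ z=\pm h\}$. It vanishes on these sides, so
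$$\int_{-h}^hw_{zz}\,dz=w_z(s,h)-w_z(s,-h)\le0 .$$
Integrate the equation
$$w_{ss}+w_s+\rho w_{zz}=-\rho w^{1-p}\tag{5.7}$$
in $z$ and use (5.6). This gives $-Y''+Y'\le2\delta Y_*$ on $(0,L)$. By the maximum principle, $Y\le1+2\delta Y_*s$. Since $\delta\le L^{-2}$, we conclude that
$$Y_*\le(1-2/L)^{-1}.\tag{5.8}$$

For a lower bound on $Y$, let
$$J(s)=\int_{-h}^hw(s,z)\cos(\kappa z)\,dz\le I(s).$$
Multiply (5.7) by $\cos(\kappa z)$ and integrate by parts in $z$. This gives $J''+J'\le2\kappa^2J$. We have $J(L)=0$. Also $J(0)\ge\cos(4\kappa)I(0)$, because $w(0,z)=0$ for $4\le|z|\le h$. The maximum principle gives
$$J(s)\ge\cos(4\kappa)\,I(0)\,e^{-(1+\gamma)s}\big(1-e^{-(1+2\gamma)(L-s)}\big).$$
Therefore
$$Y(s)\ge\cos(4\kappa)\,e^{-\gamma L}\,(1-e^{s-L}).\tag{5.9}$$

**Step 5: the test function.** Let $f=\sin(\pi s/(2L))$ in $E$, and $f=0$ in $U\setminus E$. Since $\partial E\cap U\subset\{s=0\}$, this function is admissible in Lemma 4.1.

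Divide the numerator and denominator in that lemma by $I(0)$ and by the constant in the volume element. By (5.6), the numerator is then at most
$$\int_0^L\Big(Yf_s^2+\frac\rho2\,\delta Y_*f^2\Big)ds\le Y_*\Big(\frac{\pi^2}{4L^2}+\delta\Big)\frac L2 .$$
By (5.9), the denominator satisfies
$$\int_0^L\rho Yf^2\,ds\ge\cos(4\kappa)\,e^{-\gamma L}\Big(\frac L2-1\Big).$$
Using (5.8), $\gamma L\le5L^{-1/3}$ and $\kappa=\frac\pi2L^{-2/3}$, we obtain
$$\Lambda_q(\Omega)\le(1+C_2L^{-1/3})\Big(\frac{\pi^2}{4L^2}+\delta\Big).$$
Together with (5.2), this proves the proposition. ∎

**End of the proof of Theorem B.** Fix $q$, let $N$ be large, and put
$$\mu=p^{-1}\log n,\qquad L=\mu-(C_1+1)\mu^{2/3},\qquad S=\frac n{\log n}.$$
Then $L+C_1L^{2/3}\le\mu-\mu^{2/3}$. Hence, for large $N$,
$$\delta\le3\mu\,e^{-p\mu^{2/3}}\le L^{-3}.$$
Proposition 5.1 gives $c(N,q)\le\pi^2\mu^{-2}\big(1+O(\mu^{-1/3})\big)$. The matching lower bound is (1.4). ∎

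**End of the proof of Theorem C.** Clearly $c(N,q)\le1$. So we may assume that $\ell$ exceeds a large absolute constant. With $B=1+pN$, we have
$$p\sqrt B=e^{p\ell}-1\ge p\ell\,e^{p\ell/2}.$$
Thus $B\ge\ell^2e^{p\ell}\ge8$, and $pn\ge B-4\ge B/2$.

Take $S=n$ and $L=\ell/3$. Since $\ell$ is large, $L\ge L_0$ and $C_1L^{2/3}\le L$. Therefore
$$\delta L^2\le\frac6B\,e^{2p\ell/3}\,\frac{\ell^2}9\le1 .$$
Proposition 5.1 applies and gives $c(N,q)\le C/\ell^2$ with an absolute constant $C$. ∎
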